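\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs}
\usepackage{fullpage,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vw}{\bm{w}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\RMplus}{\texttt{RM}^+}
\newcommand{\BRgap}{\mathsf{BRGap}}
\newcommand{\KKTgap}{\mathsf{KKTGap}}
\newcommand{\urange}{u_{\mathsf{range}}}

\title{A Short Proof That Regret Matching$^+$ Converges\\ in Potential Games and Constrained Optimization}
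\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\emph{Regret matching$^+$ ($\RMplus$)} is a parameter-free online algorithm best known for solving large zero-sum games. Anagnostides et al.\ proved that it also finds an $\epsilon$-KKT point of a smooth function over a product of simplices in $O_\epsilon(1/\epsilon^4)$ iterations. Their analysis rests on a threshold for the regrets, above which the objective increases, and it treats the variants of the algorithm separately.

We give a proof that needs no such threshold. The first-order gain in the objective is at least linear in the growth of the regret norms, whereas the loss due to curvature is at most logarithmic in it. The norms therefore stay bounded, and they control the sum of the squared best-response gaps. A single-step lemma and a telescoping argument cover simultaneous, alternating, and lazy updates from any initialization. For non-lazy updates the proof gives $O_\epsilon(1/\epsilon^2)$ iterations, matching the exponent recently obtained by Dewasurendra and Jayawardhana. We also show that, when two or more players start from zero regrets, the hidden constant must depend on the instance.
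\end{abstract}

\section{Introduction}

\emph{Regret matching}~\citep{Hart00} plays actions in proportion to their positive accumulated regret. Its variant \emph{regret matching$^+$} ($\RMplus$), due to \citet{Tammelin14}, discards negative regret after each round. It has no learning rate, and it has been a standard tool for zero-sum games since its use in solving limit poker~\citep{Bowling15}.

The same algorithm can be applied to a smooth nonconcave function over a product of simplices: assign a player to each simplex, and give that player its block of the gradient. \citet{Tewolde26} found that this works well in practice. \citet[Theorem~1.1]{Anagnostides26} then proved that $\RMplus$ reaches an $\epsilon$-KKT point within $O_\epsilon(1/\epsilon^4)$ rounds. Their Theorem~1.2 sharpens this to $O_\epsilon(1/\epsilon^{2/(1-\alpha)})$ when the regrets grow as $T^\alpha$.

The obstacle is that a step of $\RMplus$ can decrease the objective. Their proof shows that this stops once the regret vectors are long enough. With several simplices, however, a player whose regret is still small can undo the progress of the others. For a general objective they therefore either start all players above the threshold, or use lazy updates and settle for $O_\epsilon(1/\epsilon^8)$ rounds. In this paper we show that one never has to determine which steps increase the objective.

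\subsection{Our results}

We prove the following form of their theorem.

\begin{theorem}
\label{thm:main}
Let $u$ be a smooth function over a product of $n$ simplices. Run $\RMplus$, with simultaneous or alternating updates, from any nonnegative initial regrets. Then all but $O_\epsilon(1/\epsilon^2)$ of its iterates are $\epsilon$-KKT points. The lazy variant with tolerance $\epsilon/n$ reaches an $\epsilon$-KKT point within $O_\epsilon(\log^2(1/\epsilon)/\epsilon^2)$ rounds.
\end{theorem}

This implies Theorem~1.1 of \citet{Anagnostides26} in each of its settings (Table~\ref{tab:rates}), and the same proof gives their Theorem~1.2 (Corollary~\ref{cor:alpha}). Their exponential lower bound for regret matching without truncation is a separate result, which we do not revisit.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\toprule
Setting & \citet{Anagnostides26} & This proof \\
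\midrule
Potential game, lazy alternating & $\epsilon^{-4}$ (Theorem 3.4) & $\epsilon^{-2}$ \\
One simplex & $\epsilon^{-4}$ (Theorem 3.9) & $\epsilon^{-2}$ \\
Product, large initial regrets & $\epsilon^{-4}$ (Corollaries 3.11, C.11) & $\epsilon^{-2}$ \\
Product, zero initial regrets, lazy & $\epsilon^{-8}$ (Theorem 3.12) & $\epsilon^{-2}\log^2(1/\epsilon)$ \\
Potential game, non-lazy alternating$^\ast$ & $\epsilon^{-4}$ (Theorem C.7) & $\epsilon^{-2}$ \\
Product, zero initial regrets, non-lazy$^\ast$ & no formal statement & $\epsilon^{-2}$ \\
\bottomrule
\end{tabular}
\caption{Number of rounds as a function of $\epsilon$. In the starred rows, the constants of both papers also depend on the size of the players' first nonzero regrets.}
\label{tab:rates}
\end{table}

The proof tracks one number per player, the Euclidean norm of its regret vector. When this norm moves from $\rho$ to $\rho'$, we have, up to factors depending on the dimension,
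\[
(\text{best-response gap})^2 \le \rho'^2-\rho^2, \qquad
\text{first-order gain} \gtrsim \rho'-\rho, \qquad
(\text{step length})^2 \lesssim \frac{\rho'-\rho}{\rho'}.
\]
If the norms grow by $R$ in total, the objective thus gains $\Omega(R)$ and loses $O(\log R)$. Since the objective is bounded, so is $R$, and the first inequality makes the squared gaps summable. This dispenses with the conditional improvement lemmas of the original proof, its counting of the rounds in which some player is below the threshold, the $\sqrt{T}$ regret bound, and the normalization of the gradients.

\paragraph{Closest prior work}
Bounded regret and the exponent $2$ are not new. \citet{Dewasurendra26} obtained them in a study of $\RMplus$ in potential games and over products of simplices, and we claim no priority for them or for the idea that the regret bounds itself through the objective. Their Theorem~4, for one simplex, is stated under a bound on the gradients and is proved by a step that closes the earlier analysis. Our proof does not pass through that analysis, and it recovers their rate without the gradient bound (Corollary~\ref{cor:uniform}). We have seen only an excerpt of their paper, so we cannot compare our argument line by line with their treatment of products.

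The first of the three inequalities above is due to \citet[Lemma~3.8]{Anagnostides26}, and we reprove it. Reading the regret norm as an inverse learning rate is an idea of \citet{Zhang25}. Bounding the total curvature loss by a logarithm is a standard device in the analysis of AdaGrad~\citep{Ward19,Li19}. Our contribution is to show that this device gives one short proof for all of the settings above. Appendix~\ref{sec:related} contains further attributions.

\section{Preliminaries}

\paragraph{Notation}
Subscripts refer to players and superscripts to rounds. We write $[\vw]^+$ for the coordinatewise positive part of $\vw$, $\bm{1}$ for the all-ones vector, and $\Delta(\cA)$ for the probability simplex over a finite set $\cA$. Logarithms are natural. As in \citet{Anagnostides26}, $O_\epsilon(\cdot)$ displays only the dependence on $\epsilon$.

\subsection{Constrained optimization and potential games}

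Let $\cX \defeq \Delta(\cA_1)\times\dots\times\Delta(\cA_n)$ and $m \defeq \max_i |\cA_i|$. We wish to maximize a function $u$ that is differentiable on a neighborhood of $\cX$ and \emph{$L$-smooth} for some $L>0$: its gradient is $L$-Lipschitz on $\cX$ in the Euclidean norm. Integrating along a segment gives the usual bound
\begin{equation}
\label{eq:smooth}
\langle \vx'-\vx, \nabla u(\vx)\rangle \le u(\vx')-u(\vx)+\frac{L}{2}\|\vx'-\vx\|_2^2 \qquad \text{for all } \vx,\vx'\in\cX.
\end{equation}
Let $\urange \defeq \max_{\cX} u-\min_{\cX} u$. The \emph{best-response gap} and the \emph{KKT gap} are
\[
\BRgap(\vx_i,\vu_i) \defeq \max_{\vx_i'\in\Delta(\cA_i)}\langle \vx_i'-\vx_i,\vu_i\rangle, \qquad
\KKTgap(\vx) \defeq \sum_{i=1}^n \BRgap(\vx_i,\nabla_{\vx_i}u(\vx)).
\]
A point $\vx$ is an \emph{$\epsilon$-KKT point} if $\KKTgap(\vx)\le\epsilon$.

Potential games~\citep{Monderer96} are the case in which $u$ is the multilinear extension of the potential. A player's payoff vector then differs from $\nabla_{\vx_i}u$ by a multiple of $\bm 1$, which affects neither the gaps nor the algorithm below. A profile at which every best-response gap is at most $\epsilon$ is an $\epsilon$-Nash equilibrium.

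\subsection{Regret matching$^+$}

Player $i$ starts with a regret vector $\vr_i^{(0)}\ge\bm 0$ and a strategy $\vx_i^{(1)}\in\Delta(\cA_i)$ such that $\vr_i^{(0)}=\|\vr_i^{(0)}\|_1\,\vx_i^{(1)}$. The standard choice $\vr_i^{(0)}=\bm 0$ allows any first strategy. In round $t$, the player receives a utility vector $\vu_i^{(t)}$ and sets
\begin{equation}
\label{eq:update}
\vr_i^{(t)} \defeq \left[\vr_i^{(t-1)}+\vu_i^{(t)}-\langle \vx_i^{(t)},\vu_i^{(t)}\rangle\bm 1\right]^+, \qquad
\vx_i^{(t+1)} \defeq \frac{\vr_i^{(t)}}{\|\vr_i^{(t)}\|_1}.
\end{equation}
If $\vr_i^{(t)}=\bm 0$, it keeps its strategy. In particular, the strategy changes only when the regret vector does. We write $\rho_i^{(t)}\defeq\|\vr_i^{(t)}\|_2$ and $\rho_0\defeq\max_i\rho_i^{(0)}$.

\paragraph{Update schedules}
Under \emph{simultaneous} updates, $\vu_i^{(t)}=\nabla_{\vx_i}u(\vx^{(t)})$. Under \emph{alternating} updates, the players move in the order $1,\dots,n$, and $\vu_i^{(t)}=\nabla_{\vx_i}u(\vx_{<i}^{(t+1)},\vx_{\ge i}^{(t)})$. Either schedule has a \emph{lazy} variant with tolerance $\tau>0$. There, a player with $\BRgap(\vx_i^{(t)},\vu_i^{(t)})\le\tau$ skips~\eqref{eq:update} and keeps both its regret vector and its strategy.

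\section{Convergence of regret matching$^+$}

We first examine one step of one player (Section~\ref{sec:step}) and then sum over the rounds to prove Theorem~\ref{thm:main} (Section~\ref{sec:sum}). Section~\ref{sec:cases} reads off the special cases.

\subsection{A single step}
\label{sec:step}

The following lemma makes no assumption on the utility vector or on the size of the regrets.

\begin{lemma}[One step of $\RMplus$]
\label{lem:step}
Suppose that the update~\eqref{eq:update} with utility vector $\vu$ takes $(\vr,\vx)$ to $(\vr',\vx')$, and let $\rho\defeq\|\vr\|_2$ and $\rho'\defeq\|\vr'\|_2$. Then
\begin{enumerate}[(a)]
\item $\BRgap(\vx,\vu)^2\le\|\vr'-\vr\|_2^2\le\rho'^2-\rho^2$, and in particular $\rho'\ge\rho$;
\item $\rho'-\rho\le\sqrt m\,\langle\vx'-\vx,\vu\rangle$;
\item $\rho'\,\|\vx'-\vx\|_2^2\le 8m(\rho'-\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vg\defeq\vu-\langle\vx,\vu\rangle\bm 1$, so that $\vr'=[\vr+\vg]^+$. Since $\vr=\|\vr\|_1\vx$, we have $\langle\vr,\vg\rangle=0$.

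(a) The largest coordinate of $\vg$ equals $\BRgap(\vx,\vu)\ge0$, and that coordinate of $\vr$ grows by exactly this amount. This gives the first inequality. The second follows by expanding the square, because $\langle\vr,\vr'\rangle\ge\langle\vr,\vr+\vg\rangle=\rho^2$.

If $\rho'=0$, then $\rho=0$ and $\vx'=\vx$, so (b) and (c) are trivial. Assume $\rho'>0$.

(b) As $\vr'$ is the positive part of $\vr+\vg$, we have $\langle\vr',\vr+\vg\rangle=\rho'^2$. By Cauchy--Schwarz,
\[
\langle\vx'-\vx,\vu\rangle=\langle\vx',\vg\rangle=\frac{\rho'^2-\langle\vr',\vr\rangle}{\|\vr'\|_1}\ge\frac{\rho'(\rho'-\rho)}{\sqrt m\,\rho'}.
\]

(c) We have $\|\vr'\|_1(\vx'-\vx)=(\vr'-\vr)-(\|\vr'\|_1-\|\vr\|_1)\,\vx$. Each of the two terms on the right has Euclidean norm at most $\|\vr'-\vr\|_1\le\sqrt m\,\|\vr'-\vr\|_2$. Using $\rho'\le\|\vr'\|_1$ and (a),
\[
\rho'^2\,\|\vx'-\vx\|_2^2\le4m(\rho'^2-\rho^2)\le8m\rho'(\rho'-\rho). \qedhere
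\]
\end{proof}

\subsection{Summing over the rounds}
\label{sec:sum}

Fix a run of $\RMplus$, simultaneous or alternating, lazy or not. Call $\delta>0$ a \emph{floor} of the run if $\rho_i^{(t)}\ge\delta$ whenever $\vr_i^{(t)}\neq\vr_i^{(t-1)}$. Every run has a floor. Indeed, by Lemma~\ref{lem:step}(a), a regret vector has positive norm after its first change and its norm never decreases, so we may take the smallest of these at most $n$ norms. (If no regret vector ever changes, any $\delta$ will do.) Given a floor $\delta$, set
\[
K\defeq16\,n\,m^{3/2}L, \qquad B\defeq2\sqrt m\,\urange+K\log(1+K/\delta).
\]

\begin{lemma}[The regrets stay bounded]
\label{lem:bounded}
For any $T$, let
\[
R\defeq\sum_{i=1}^n\bigl(\rho_i^{(T)}-\rho_i^{(0)}\bigr) \qquad\text{and}\qquad P\defeq\sum_{t=1}^T\|\vx^{(t+1)}-\vx^{(t)}\|_2^2.
\]
Then $R\le B$ and $LP\le2B$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:smooth} once if the updates are simultaneous, and once per player if they alternate. In both cases,
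\[
\sum_{i=1}^n\langle\vx_i^{(t+1)}-\vx_i^{(t)},\vu_i^{(t)}\rangle\le u(\vx^{(t+1)})-u(\vx^{(t)})+\frac L2\|\vx^{(t+1)}-\vx^{(t)}\|_2^2.
\]
Lemma~\ref{lem:step}(b) holds trivially for a skipped update as well, so summing over $t$ gives
\begin{equation}
\label{eq:linear}
2R\le2\sqrt m\,\urange+\sqrt m\,LP.
\end{equation}
Next, for all $i$ and $t$,
\[
\|\vx_i^{(t+1)}-\vx_i^{(t)}\|_2^2\le16m\,\frac{\rho_i^{(t)}-\rho_i^{(t-1)}}{\rho_i^{(t)}+\delta}\le16m\log\frac{\rho_i^{(t)}+\delta}{\rho_i^{(t-1)}+\delta}.
\]
If the regret vector does not change, all three terms are zero. Otherwise, the first inequality is Lemma~\ref{lem:step}(c) with $\rho_i^{(t)}\ge\delta$, and the second is $1-1/s\le\log s$. The logarithms telescope, so $P\le16mn\log(1+R/\delta)$. Since $1+R/\delta\le(1+K/\delta)(1+R/K)$, we get
\begin{equation}
\label{eq:log}
\sqrt m\,LP\le K\log(1+R/\delta)\le K\log(1+K/\delta)+R.
\end{equation}
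Together, \eqref{eq:linear} and~\eqref{eq:log} give $2R\le B+R$. Hence $R\le B$, and then $LP\le2B$ by~\eqref{eq:log}.
\end{proof}

Lemma~\ref{lem:step}(a) now turns this into a bound on the gaps.

\begin{theorem}
\label{thm:explicit}
Under simultaneous or alternating updates, non-lazy $\RMplus$ satisfies
\[
\sum_{t=1}^\infty\KKTgap(\vx^{(t)})^2\le2nB\,(B+2\rho_0+4nL).
\]
Lazy $\RMplus$ with tolerance $\tau$ reaches a point at which every best-response gap is at most $\tau$ within $1+B(B+2\rho_0)/\tau^2$ rounds.
\end{theorem}

\begin{proof}
Let $\gamma_i^{(t)}\defeq\BRgap(\vx_i^{(t)},\vu_i^{(t)})$ if player $i$ updates in round $t$, and $\gamma_i^{(t)}\defeq0$ if it skips. By Lemmas~\ref{lem:step}(a) and~\ref{lem:bounded}, for every $T$,
\begin{equation}
\label{eq:gaps}
\sum_{t=1}^T\sum_{i=1}^n\bigl(\gamma_i^{(t)}\bigr)^2\le\sum_{i=1}^n\Bigl(\bigl(\rho_i^{(T)}\bigr)^2-\bigl(\rho_i^{(0)}\bigr)^2\Bigr)\le B(B+2\rho_0).
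\end{equation}
In a lazy run, each round with an update adds more than $\tau^2$ to the left side. In a round with no update, all gradients are evaluated at $\vx^{(t)}$ and all gaps are at most $\tau$. This proves the second claim.

In a non-lazy run, $\vu_i^{(t)}$ is the value of $\nabla_{\vx_i}u$ at a point within distance $\|\vx^{(t+1)}-\vx^{(t)}\|_2$ of $\vx^{(t)}$. A simplex has diameter at most $\sqrt2$, so $\BRgap(\vx_i,\cdot)$ is $\sqrt2$-Lipschitz. Therefore
\begin{align*}
\KKTgap(\vx^{(t)})^2&\le\Bigl(\sum_{i=1}^n\gamma_i^{(t)}+\sqrt2\,nL\,\|\vx^{(t+1)}-\vx^{(t)}\|_2\Bigr)^2\\
&\le2n\sum_{i=1}^n\bigl(\gamma_i^{(t)}\bigr)^2+4n^2L^2\,\|\vx^{(t+1)}-\vx^{(t)}\|_2^2.
\end{align*}
Summing over $t$ and using~\eqref{eq:gaps} and $LP\le2B$ proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A non-lazy run does not depend on $\epsilon$, and so neither does $B$. By Theorem~\ref{thm:explicit}, only $O_\epsilon(1/\epsilon^2)$ iterates have KKT gap above $\epsilon$. In a lazy run, the tolerance $\tau=\epsilon/n$ is a floor by Lemma~\ref{lem:step}(a). Thus $B=O_\epsilon(\log(1/\epsilon))$, and the second claim of Theorem~\ref{thm:explicit} gives the stated bound.
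\end{proof}

\subsection{Uniform constants and regret-dependent rates}
\label{sec:cases}

Call a bound \emph{uniform} if its hidden constant depends only on $n$, $m$, $L$, $\urange$, and $\rho_0$. The bounds of \citet{Anagnostides26} in the first four rows of Table~\ref{tab:rates} are uniform, and so are ours. We have not tried to optimize the dependence on these parameters.

\begin{corollary}
\label{cor:uniform}
The lazy bound in Theorem~\ref{thm:main} is uniform. Moreover, $\RMplus$ reaches an $\epsilon$-KKT point within a uniform $O_\epsilon(1/\epsilon^2)$ rounds in each of the following cases, where lazy runs use tolerance $\epsilon/n$:
\begin{enumerate}[(i)]
\item every initial regret vector has Euclidean norm at least $1$;
\item $u$ is multilinear, and the updates are lazy and alternating;
\item $n=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lazy bound used the floor $\epsilon/n$, and in case (i) we can use the floor $1$.

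In case (ii), $u$ is affine along each player's move, so~\eqref{eq:linear} holds without its last term. Thus~\eqref{eq:gaps} holds with $\sqrt m\,\urange$ in place of $B$.

In case (iii), let $t_0\ge1$ be the first round with $\rho_1^{(t_0)}\ge1$, if there is one. The rounds from $t_0$ onward form a run with floor $1$ and initial norm at most $\max\{1,\rho_0\}$. By Lemma~\ref{lem:bounded} with $\delta=1$, the norm never exceeds $\max\{1,\rho_0\}+B$; this also holds if $t_0$ does not exist. This bounds the middle term of~\eqref{eq:gaps}, and $\gamma_1^{(t)}=\KKTgap(\vx^{(t)})$ in every round with an update.
\end{proof}

Case (i) includes the initialization of \citet{Anagnostides26}, whose norm is $\max\{2|\cA_i|,9|\cA_i|L\}$. Finally, we recover their Theorem~1.2, with the growth of the regret formalized as in their Theorem~3.4.

\begin{corollary}
\label{cor:alpha}
Suppose that $\|\vr_i^{(t)}\|_1\le Ct^\alpha$ for all $i$ and all $t\ge1$, where $C$ is a constant and $\alpha\in[0,1/2]$. Then $\RMplus$, either non-lazy or lazy with tolerance $\epsilon/n$, reaches an $\epsilon$-KKT point within $O_\epsilon(1/\epsilon^{2/(1-\alpha)})$ rounds.
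\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives this without the hypothesis, unless the run is lazy and $\alpha=0$. In that case the middle term of~\eqref{eq:gaps} is at most $nC^2$, so $1+n^3C^2/\epsilon^2$ rounds suffice.
\end{proof}

\section{A lower bound for zero initialization}
\label{sec:lower}

For non-lazy updates from zero regrets, the constant in Theorem~\ref{thm:main} depends on the instance through $\log(1/\delta)$. No uniform bound is possible in this setting, whatever the exponent of $\epsilon$.

\begin{proposition}
\label{prop:lower}
There is an absolute constant $L$ with the following property. For every $T$, there is an $L$-smooth function $u$ with $n=m=2$ and $\urange\le4$ on which non-lazy $\RMplus$, started from zero regrets and uniform strategies, has $\KKTgap(\vx^{(t)})\ge1/2$ for all $t\le T$. This holds for both simultaneous and alternating updates.
\end{proposition}

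The construction exploits scale invariance. An arbitrarily small term in the objective can steer Player~2 along a prescribed path, and the position of Player~2 sets the sign of the gradient seen by Player~1. We choose the path so that Player~1 is always far from a best response. The proof is in Appendix~\ref{sec:omitted}.

\section{Future research}

Two quantitative questions remain. Proposition~\ref{prop:lower} shows that the floor cannot be removed from Theorem~\ref{thm:explicit}, but not that $\log^2(1/\delta)$ is the right dependence on it. We also do not know whether the factor $\log^2(1/\epsilon)$ is needed for lazy updates. Beyond these, it would be interesting to see whether the analogy with AdaGrad extends to stochastic gradients.

\appendix

\section{Further related work}
\label{sec:related}

Each part of Lemma~\ref{lem:step} has precedents. The inequality $\langle\vr,\vr'\rangle\ge\rho^2$ in part (a) is how \citet{Zhang25} show that the regret norm is monotone. Part (b) is a quantitative form of the fact that a step of $\RMplus$ does not hurt against the utility just observed~\citep{Burch19}. \citet[Lemmas~3.3 and~C.5]{Anagnostides26} bound the same gain from below by the squared gap, or the squared change in regrets, divided by $\|\vr'\|_1$. Part (c) combines part (a) with the stability of normalization away from the origin, which appears in \citet{Farina23} and in \citet[Lemma~C.6]{Anagnostides26}. Our version divides only by the norm \emph{after} the update, so it also applies to the step that leaves the origin.

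Constants that depend on the first nonzero regret vector also occur in analyses of predictive variants of $\RMplus$ in zero-sum games~\citep{Zhang25,Nguyen26}. \citet{Sullins26} bound the regret norms of one such variant over a product of simplices under a weighted Minty condition. Those results concern different algorithms and do not address general smooth objectives.

\section{Omitted proof from Section~\ref{sec:lower}}
\label{sec:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Assume $T\ge2$, and write the two strategies as $(y,1-y)$ and $(z,1-z)$. Fix an infinitely differentiable function $\chi:\R\to[-1,1]$ that equals $-1$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. The objective will be
\[
u=\chi(z)\,y+\eta\,h(z)
\]
for a polynomial $h$ and a number $\eta>0$. It depends only on the first coordinate of each strategy, so every utility vector has the form $(c,0)$; we call $c$ its \emph{slope}. At a strategy $(p,1-p)$, slope $c$ adds $c\,(1-p,-p)$ to the regret vector before truncation.

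\emph{The path of Player 1.} Run $\RMplus$ from zero regrets and $y^{(1)}=1/2$, using the slope $\sigma^{(t)}\defeq1$ if $y^{(t)}\le1/2$ and $\sigma^{(t)}\defeq-1$ otherwise. The best-response gap in round $t$ is $\max\{y^{(t)},1-y^{(t)}\}\ge1/2$. Note that $\sigma^{(1)}=1$, $y^{(2)}=1$, and $\sigma^{(2)}=-1$.

\emph{The path of Player 2.} Set $z^{(1)}\defeq1/2$ and $z^{(2)}\defeq0$. For $3\le t\le T$, choose distinct points $z^{(t)}$, in $(0,1/4)$ if $\sigma^{(t)}=-1$ and in $(1/2,1)$ if $\sigma^{(t)}=1$. Then $\chi(z^{(t)})=\sigma^{(t)}$ and $\chi'(z^{(t)})=0$ for all $t\le T$.

We claim that some slopes $c^{(1)},\dots,c^{(T-1)}$ lead $\RMplus$ along these points from zero regrets. The slope $c^{(1)}=-1$ gives the regret vector $(0,1/2)$, and hence $z^{(2)}=0$. In a later round $t$, the current regret vector $\vr$ is nonzero, and the vector added to it ranges over the whole line orthogonal to $\vr$ as the slope varies. The target $\vw\defeq(z^{(t+1)},1-z^{(t+1)})$ has positive coordinates, and so does $\vr'\defeq\vw\,\|\vr\|_2^2/\langle\vr,\vw\rangle$. Since $\langle\vr'-\vr,\vr\rangle=0$, some slope $c^{(t)}$ takes $\vr$ to $\vr'$. This proves the claim.

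\emph{The objective.} The points $z^{(t)}$ are distinct, so there is a polynomial $h$ with $h'(z^{(t)})=c^{(t)}$ for all $t<T$. Choose $\eta>0$ so small that $|\eta h|$, $|\eta h'|$, and $|\eta h''|$ are at most $1$ on $[0,1]$. Then $\urange\le4$, and the first and second derivatives of $u$ on $\cX$ are bounded independently of $T$.

By induction, $\RMplus$ on $u$ follows both paths. In round $t<T$, Player~1 sees the slope $\chi(z^{(t)})=\sigma^{(t)}$. Player~2 sees $\chi'(z^{(t)})\,y+\eta h'(z^{(t)})=\eta c^{(t)}$, whether or not Player~1 has already moved. The factor $\eta$ rescales the regrets of Player~2 and leaves its strategies unchanged. Thus Player~1 alone contributes at least $1/2$ to $\KKTgap(\vx^{(t)})$ for every $t\le T$.
\end{proof}

\end{document}
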